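\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\alg}{\textbf{Batch-EDF}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Online Broadcast Scheduling within $1+\delta$ of the Optimal Delay Factor:\\
Speed $(1+o(1))\log_2\log_2(1/\delta)$ Is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online pull-based broadcast scheduling with the objective of
minimizing the maximum delay factor. Chekuri and Moseley showed that extra
speed makes a constant competitive ratio possible. Their analysis, and its
refinement with Im, give ratio $1+\delta$ at speed $O(1/\delta)$. We determine
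the speed required for this ratio, including its leading constant.

Let $K=\log_2\log_2(1/\delta)$. We give a deterministic algorithm that is
$(K+O(\sqrt K))$-speed $(1+\delta)$-competitive. It handles arbitrary page
sizes, and it is non-preemptive when pages have unit size. We also prove that
every $(1+\delta)$-competitive algorithm needs speed $K-O(\log\log K)$, even if
it is randomized and preemptive and all pages have unit size. Thus the optimal
competitive ratio at speed $s$ is $1+2^{-2^{(1+o(1))s}}$ as $s\to\infty$, and
no constant speed allows an online algorithm to match the offline optimum.
\end{abstract}

\section{Introduction}

A broadcast server stores a set of pages, and clients request these pages over
time. One transmission of a page serves every client that is waiting for it.
A server therefore gains from postponing a transmission, since more requests
for the page may arrive. An online server must decide how long to postpone
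without knowing whether they will. We study this problem when requests have
soft deadlines and the schedule is judged by its maximum \emph{delay factor}
\cite{CEGK08,CM09}.

Page $p$ has size $\ell_p$. A request $r$ names a page $p$ and has an arrival
time $a_r$ and a deadline $a_r+S_r$, where $S_r\ge\ell_p$ is its \emph{slack}.
The server learns of $r$ at time $a_r$. A server of speed $s$ needs time
$\ell_p/s$ to transmit $p$. The finish time $f_r$ is the first time at which
the server completes a transmission of $p$ that began no earlier than $a_r$.
When page sizes vary, a transmission may be suspended and resumed. As in
\cite{CM09}, starting a new transmission of $p$ abandons a suspended one.
The delay factor of a schedule is
\[
\max\Bigl\{1,\ \max_r \frac{f_r-a_r}{S_r}\Bigr\}.
\]
Let $\alpha^*$ be the least delay factor of an offline schedule of speed $1$.
An online algorithm is \emph{$s$-speed $\rho$-competitive} \cite{KP00} if,
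running at speed $s$, it has delay factor at most $\rho\alpha^*$ on every
finite request sequence. For a randomized algorithm we fix the sequence in
advance and take the expected delay factor.

\medskip
\noindent{\bf Motivation:}
At speed $1$ no deterministic online algorithm has a bounded competitive ratio
\cite{CM09}. The main theorem of Chekuri and Moseley \cite{CM09} is that ratio
$O(1/\eps^2)$ is attainable at speed $2+\eps$ for unit-sized pages, and at
speed $4+\eps$ for arbitrary pages. Chekuri, Im and Moseley \cite{CIM09,CIM12}
then reduced the speed needed for a bounded ratio to $1+\eps$. We improve the
other parameter, and ask how much speed makes the ratio nearly $1$.

In two neighbouring settings speed $2$ already gives ratio exactly $1$. One is
online unicast scheduling, where requests cannot share a transmission
\cite{CM09}. The other is offline broadcast scheduling of unit-sized pages in
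polynomial time \cite{CEGK08}. For online broadcast scheduling, the best bound
we know of comes from reading the analyses in \cite{CM09,CIM09} at large
speeds. For example, \cite{CIM09} proves ratio $c^2$ for unit-sized pages
whenever $c>1+2/(s-1)$. This gives ratio $1+\delta$ at speed $O(1/\delta)$.

\medskip
\noindent{\bf Results:}
Let $K=\log_2\log_2(1/\delta)$. We prove the following as $\delta\to0$.
\begin{itemize}
\item There is a deterministic $(K+O(\sqrt K))$-speed
$(1+\delta)$-competitive algorithm for arbitrary page sizes. For unit-sized
pages it needs no preemption (Theorem~\ref{thm:upper}).
\item Every $(1+\delta)$-competitive algorithm has speed at least
$K-O(\log\log K)$. This holds for unit-sized pages, and for randomized and
preemptive algorithms (Theorem~\ref{thm:lower}).
\end{itemize}
The two bounds have the same leading term, so neither randomization nor
preemption changes it. In terms of the ratio, the known bound $1+O(1/s)$
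improves to $1+2^{-2^{s-O(\sqrt s)}}$, and the $s$ in the top exponent is best
possible. The same results hold for maximum weighted response time.

Here is an informal account of the double logarithm. Suppose that the optimum
for the requests seen so far grows steadily, by a constant factor per unit of
time. A competitive algorithm must respect the current optimum, because the
sequence may stop at any moment. It is therefore forced to make transmissions
that the optimum, once it has grown a little, can merge with later ones.
Consider a request that must be served within time $D$, and a following request
for the same page that must be served within time $D'\ll D$. Merging the first
request with a transmission made after the second takes relative growth about
$D'/D$, and hence time about $D'/D$. For this to happen at the time scale $D$,
we need $D'$ to be about $D^2$ or less. The adversary can thus force one unit of
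speed at each of the scales $D,D^2,D^4,\ldots$, until the ratio of consecutive
scales falls to $\delta$. There are about $K$ such scales. Our upper bound shows
that neither uneven growth nor a different choice of scales does substantially
better.

\medskip
\noindent{\bf Related Work:}
The delay factor was introduced by Chang, Erlebach, Gailis and Khuller
\cite{CEGK08}. They showed that it is NP-hard to approximate within $2-\eps$ at
speed $1$. It generalizes maximum stretch \cite{BCM98}. The closest work to
ours is \cite{CM09,CIM09,CIM12}. For unit-sized pages \cite{CIM09} obtains
ratio $O(1/\eps^2)$ at speed $1+\eps$, and the journal version \cite{CIM12}
gives $(1+\eps)$-speed $\mathrm{poly}(1/\eps)$-competitive algorithms for the
delay factor and its weighted variants. For maximum response time, FIFO is
$2$-competitive \cite{BM00,CEGK08,CIM09}. When deadlines are hard and requests
may be dropped, the usual objective is throughput; see \cite{KC04,IS13}.

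We use several known ideas. Making a request wait in proportion to its slack
and to an estimate of the optimum is the central idea of \cite{CM09}. Deriving
deadlines from the optimum of the input seen so far goes back to \cite{BCM98}.
Fractional relaxations of broadcast scheduling appear in \cite{KPV00,CEGK08}.
The interval condition for earliest-deadline-first (EDF) is classical
\cite{Horn74}, and we use the covering argument behind the Hardy--Littlewood
maximal inequality. All the facts we need are proved below.

\medskip
\noindent
Section~\ref{sec:broadcast} states the lower bound and then presents and
analyzes the algorithm. The lower bound is proved in the appendix.

\medskip
\noindent{\bf Notation:}
Logarithms are to base $2$ unless written $\ln$. Throughout,
$K=\log\log(1/\delta)$, and we assume that $K$ exceeds a sufficiently large
absolute constant. Constants in $O(\cdot)$ are absolute. The length of an
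interval $I$ is $|I|$. The \emph{volume} of a set of pages or jobs is the sum of
their sizes. The \emph{$\beta$-window} of a request $r$ is
$[a_r,a_r+\beta S_r]$.

\section{Broadcast Scheduling}
\label{sec:broadcast}

We begin with the limit on what extra speed can achieve.

\begin{theorem}
\label{thm:lower}
Every $s$-speed $(1+\delta)$-competitive online algorithm for maximum delay
factor in broadcast scheduling has $s\ge K-O(\log\log K)$. This holds for
randomized preemptive algorithms, on instances with unit-sized pages and
integer arrival times and deadlines, against a non-preemptive optimum.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In the rest of this section we match
the leading term. Section~\ref{sec:algorithm} describes an algorithm that
groups requests into ordinary jobs with hard deadlines.
Section~\ref{sec:load} bounds the volume of these jobs in every interval, and
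Section~\ref{sec:sizes} turns that bound into a schedule.

\subsection{A $(1+\delta)$-Competitive Algorithm}
\label{sec:algorithm}

A \emph{fractional schedule} is a family of measurable functions
$\mu_p:\mathbb{R}\to[0,1]$, one for each page, with $\sum_p\mu_p(t)\le1$ for
all $t$. A set of requests is \emph{$\beta$-feasible} if there is a fractional
schedule in which, for every request in the set, the integral of $\mu_p$ over
its $\beta$-window is at least $\ell_p$, where $p$ is the requested page.

Let $\beta(t)$ be the least number of the form $(1+\delta)^i$, with $i\ge0$ an
integer, such that the requests arriving at or before $t$ are
$\beta(t)$-feasible. This is a non-decreasing, right-continuous step function
that can be computed online. The optimal schedule shows that the entire input
is $\alpha^*$-feasible. Since $\alpha^*\ge1$, we have
\begin{equation}
\label{eq:beta}
\beta(t)\le(1+\delta)\alpha^* \quad\text{for all } t.
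\end{equation}

\begin{observation}
\label{obs:fit}
Suppose that some requests for distinct pages have arrived by time $t$, and
that for some $\beta\ge\beta(t)$ their $\beta$-windows lie in an interval $I$.
Then these pages have volume at most $|I|$.
\end{observation}

A request is \emph{waiting} from its arrival until the algorithm assigns it to
a job. If page $p$ has a waiting request at time $t$, its \emph{current
deadline} is
\[
d_p(t)=\min\{a_r+\beta(t)S_r : r \text{ is a waiting request for } p\}.
\]
The algorithm lets requests wait until their current deadlines become crowded.
Crowding is measured by the parameter $c=\sqrt K$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{center}\textbf{Algorithm}: \alg\end{center}
\begin{itemize}
\item At time $t$, first record all new requests and update $\beta(t)$.
\item While there is an $h>0$ such that the pages with
$t+h/2\le d_p(t)\le t+h$ have volume at least $ch$, form a \emph{batch} of
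\emph{width} $h$ as follows. For each such page $p$, create a job of size
$\ell_p$ with \emph{span} $[t,t+h/2]$, and assign to it all waiting requests
for $p$.
\item Process the jobs by EDF, where the deadline of a job is the end of its
span and ties favor the job created first. Processing a job means transmitting
its page. Use preemption only if page sizes vary.
\end{itemize}
\end{minipage}}
\end{center}

Between arrivals the test for a batch is a closed condition on $t$, so the time
of the next batch is well defined. The creation of jobs does not depend on how
they are processed.

\begin{lemma}
\label{lem:basic}
The algorithm has the following properties.
\begin{enumerate}
\item[(i)] Every request is assigned to a job. A job for page $p$ belongs to a
batch of width at least $\ell_p/c$.
\item[(ii)] If every job is completed within its span, then the delay factor is
at most $(1+\delta)\alpha^*$.
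\item[(iii)] After the batches at time $t$ have been formed, the pages with
$d_p(t)\le t+D$ have volume at most $2cD$, for every $D>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
When a request $r$ for $p$ arrives, feasibility gives
$\beta(a_r)S_r\ge\ell_p$, and $\beta$ never decreases. If $d_p(t)-t$ falls to
$\ell_p/c$, then $h=\ell_p/c$ passes the test for as long as $p$ has a waiting
request. Hence $d_p(t)-t\ge\ell_p/c$ whenever $d_p(t)$ is defined, and (i)
follows. If $r$ is assigned to a job at time $t$, the span of that job ends at
$t+h/2\le d_p(t)\le a_r+\beta(t)S_r$. Together with \eqref{eq:beta}, this gives
(ii). For (iii), sum over the failed tests with $h=D,D/2,D/4,\ldots$.
\end{proof}

Let $j$ be a job for page $p$, created at time $t_j$ in a batch of width $h_j$.
Write $\ell_j=\ell_p$. Choose as its \emph{witness} a request that attains the
minimum in $d_p(t_j)$, and let $a_j$ and $S_j$ be the arrival time and slack of
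the witness. The \emph{lifetime} of $j$ is $L_j=[a_j,t_j]$, and its \emph{age}
is $A_j=t_j-a_j$. By the rule for forming batches,
\begin{equation}
\label{eq:slack}
\beta(t_j)S_j\le A_j+h_j.
\end{equation}
A job takes all waiting requests for its page, so the witness of the next job
for that page arrives strictly after $t_j$. This gives a fact that we use
repeatedly.

\begin{observation}
\label{obs:disjoint}
Jobs for the same page have disjoint lifetimes.
\end{observation}

\subsection{Bounding the Load}
\label{sec:load}

The \emph{load} of an interval $I$ is the volume of the jobs whose spans lie in
$I$, divided by $|I|$. There are finitely many jobs, so some interval $J=[u,v]$
has maximum load. Call this load $\Lambda$. Our goal is to prove that
$\Lambda\le K+O(\sqrt K)$.

Let $\cJ$ be the set of jobs whose spans lie in $J$. It has volume
$\Lambda|J|$ and is a union of whole batches. Let $H$ be the sum of the widths
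of these batches. A batch of width $h$ has volume at least $ch$, so
\begin{equation}
\label{eq:H}
H\le\Lambda|J|/c.
\end{equation}
We divide $J$ into \emph{epochs}
$E_i=\{t\in J: 2^i\le\beta(t)<2^{i+1}\}$. Each epoch is an interval, possibly
empty. We first remove three kinds of jobs that contribute only lower-order
terms.

\begin{lemma}
\label{lem:prune}
Apart from jobs of total volume at most $(4c+9)|J|+65H$, every $j\in\cJ$ has
$A_j\ge64h_j$ and has its lifetime inside a single epoch.
\end{lemma}

\begin{proof}
First consider the jobs with $a_j<u$. Their lifetimes contain $u$, so they are
for distinct pages. Let $t<u$ be later than all their arrival times $a_j$.
At time $t$ each witness is waiting, and the current deadline of its page is at
most
\[
a_j+\beta(t_j)S_j\le t_j+h_j\le u+2|J|.
\]
By Lemma~\ref{lem:basic}(iii), letting $t$ tend to $u$, these jobs have volume
at most $4c|J|$.

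Next consider the jobs with $A_j<64h_j$. In a batch of width $h$ formed at time
$t$, their witnesses have $\beta(t)$-windows inside $[t-64h,t+h]$. By
Observation~\ref{obs:fit} they have volume at most $65h$. The total over all
batches is at most $65H$.

Among the remaining jobs, fix $i$ and consider those with $a_j\in E_i$ and
$t_j\notin E_i$. Their lifetimes contain the right endpoint of $E_i$, so they
are for distinct pages. If $t_j\in E_k$, then \eqref{eq:slack} gives
$2^kS_j\le2A_j\le2\sum_{m=i}^k|E_m|$. Hence
\[
2^{i+1}S_j\le4\sum_{m\ge i}2^{i-m}|E_m|.
\]
Observation~\ref{obs:fit} with $\beta=2^{i+1}$ bounds the volume of these jobs
by $|E_i|+4\sum_{m\ge i}2^{i-m}|E_m|$. The sum over $i$ is at most $9|J|$.
\end{proof}

Now fix an epoch $E$ of length $T>0$. Let $\cJ_E$ consist of the jobs
$j\in\cJ$ with $L_j\subseteq E$ and $A_j\ge64h_j$. (An epoch of length zero has
no such jobs.) Let $H_E$ be the total width of the batches of $\cJ$ formed
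during $E$.

The estimate $\beta$ may grow very unevenly within $E$. We set aside the places
where it grows quickly. Let $\nu$ be the measure on $E$, with no mass at its
left endpoint, given by $\nu((t,t'])=\ln(\beta(t')/\beta(t))$ for $t<t'$ in
$E$. Its total mass is less than $1$. Call an open interval $I$ \emph{steep} if
$\nu(I)>K|I|/T$, and let $\Omega$ be the union of all steep intervals. Any
compact subset of $\Omega$ is covered by finitely many steep intervals, and in
a minimal such cover no point lies in three of them. Therefore the total length
of $\Omega$ satisfies
\begin{equation}
\label{eq:omega}
|\Omega|\le2T/K.
\end{equation}

Define the \emph{scale} of a job $j\in\cJ_E$ to be
\[
x_j=\log\frac{T}{8K^2A_j}.
\]
Thus shorter lifetimes have larger scales. Call $j\in\cJ_E$ \emph{ordinary} if
$L_j\not\subseteq\Omega$ and $x_j\ge4$.

\begin{lemma}
\label{lem:nonordinary}
The jobs of $\cJ_E$ that are not ordinary have volume at most
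$4\Lambda T/K+O(T\log K)$.
\end{lemma}

\begin{proof}
If $L_j\subseteq\Omega$, then $L_j$ lies in one component $I$ of $\Omega$.
Since $h_j\le A_j\le|I|$, the span of $j$ lies in the interval obtained by
extending $I$ to the right by $|I|$. Every interval has load at most $\Lambda$,
so such jobs have volume at most $2\Lambda|I|$. Summing over the components and
using \eqref{eq:omega} gives $4\Lambda T/K$.

If $x_j<4$, then $T/(128K^2)<A_j\le T$. This range is covered by $O(\log K)$
classes $A_j\in(b,2b]$ with $b\le T$. Fix a class, and place at most $2T/b$
points in $E$ so that every lifetime in the class contains one of them. The
jobs of the class whose lifetimes contain a given point $t$ are for distinct
pages. They satisfy $\beta(t)S_j\le\beta(t_j)S_j\le2A_j\le4b$, so their
witnesses have $\beta(t)$-windows inside $[t-2b,t+4b]$. By
Observation~\ref{obs:fit} they have volume at most $6b$. Each class therefore
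has volume at most $12T$.
\end{proof}

The next lemma gives one packing inequality for each scale $y$. On a short
enough piece of $E$, a single fractional schedule serves all the witnesses
within windows only slightly longer than their lifetimes. Put
$Y=\log(1/\delta)=2^K$.

\begin{lemma}
\label{lem:packing}
Let $4\le y\le Y$, and let $F$ be a set of ordinary jobs with $x_j\ge y$.
Give each $j\in F$ a weight $w_j\in[0,1]$ and an \emph{extension} $e_j$ with
$2^{-y}A_j\le e_j\le A_j$. If $y=Y$, we also allow $e_j=0$. Put
$U_j=[a_j,t_j+e_j]$. Suppose that for every page $p$ and time $t$, the jobs
$j\in F$ for $p$ with $t\in U_j$ have total weight at most $1$. Then
\[
\sum_{j\in F}w_j\ell_j\le(1+5/K)\,T+4H',
\]
where $H'$ is the total width of the batches that contain a job $j\in F$ with
$e_j<4h_j$.
\end{lemma}

\begin{proof}
Let $b=2^{-y}T/(8K)$. Since $x_j\ge y$, every $j\in F$ has $A_j\le b/K$.
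Partition $E$ into at most $T/b+1$ intervals of length at most $b$. Fix one of
them, $Q$, for which $F_Q=\{j\in F:t_j\in Q\}$ is nonempty. Let $Q^+$ be the
open interval obtained by extending $Q$ by $2b/K$ on each side. It contains
$U_j$ for every $j\in F_Q$, and $|Q^+|\le(1+4/K)b\le2b$.

The interval $Q^+$ contains the lifetime of an ordinary job, so it is not steep.
Thus $\nu(Q^+)\le2Kb/T=2^{-y}/4$. Let $t^*=\max_{j\in F_Q}t_j$. For every
$j\in F_Q$ we obtain
\[
\beta(t^*)\le(1+\gamma)\beta(t_j),\qquad\text{where }\gamma=2^{-y}/2.
\]
If $y=Y$, then $\gamma<\delta$. As all values of $\beta$ are powers of
$1+\delta$, in that case the inequality also holds with $\gamma=0$, and we use
that value. In either case $2\gamma A_j\le e_j$. By \eqref{eq:slack}, the
$\beta(t^*)$-window of the witness of $j$ ends no later than
\[
a_j+(1+\gamma)(A_j+h_j)\le t_j+\gamma A_j+2h_j\le t_j+\max\{e_j,4h_j\}.
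\]

Take a fractional schedule $\mu$ which shows that the requests arriving by
$t^*$ are $\beta(t^*)$-feasible. If $j\in F_Q$ is a job for page $p$, then
\[
\ell_j\le\int_{U_j}\mu_p+\mathbf{1}[e_j<4h_j]\int_{t_j}^{t_j+4h_j}\mu_p.
\]
Multiply by $w_j$ and sum over $F_Q$. By the hypothesis on the weights, the
first terms add up to at most $\int_{Q^+}\sum_p\mu_p\le|Q^+|$. The jobs of one
batch have distinct pages and share the same $t_j$ and $h_j$. So the second
terms add up to at most $4h$ for each batch of width $h$ counted in $H'$.

Finally, sum over $Q$. Each batch is formed in only one $Q$, and
$(T/b+1)(1+4/K)b\le(1+5/K)T$.
\end{proof}

We now average these inequalities over $y$ with respect to the measure
$d(\log y)$, which has total mass $K-2$ on $[4,Y]$. The weights are chosen so
that, on average, almost every job collects a total weight of at least $1$.
This is the step that gives the leading constant.

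\begin{lemma}
\label{lem:ordinary}
The ordinary jobs have volume at most $(1+5/K)(K+5)\,T+16H_E$.
\end{lemma}

\begin{proof}
Write $T'=(1+5/K)T$. For the ordinary jobs with $x_j\ge Y$, apply
Lemma~\ref{lem:packing} with $y=Y$, $w_j=1$ and $e_j=0$. Its hypothesis holds by
Observation~\ref{obs:disjoint}. These jobs have volume at most $T'+4H_E$.

From now on consider only the ordinary jobs with $x_j<Y$. List those of each
page in order of creation, and call the job that follows $j$ in its list the
\emph{successor} $j'$ of $j$. Cut the list after $j$ whenever
$A_{j'}\ge A_j/16$. We call the resulting pieces \emph{runs}. Along a run, the
scale increases by more than $4$ at each step.

Every extension used below will satisfy $e_j\le A_{j'}$ when $j$ has a
successor $j'$. Then $U_j$ ends before $t_{j'}$, and hence before the lifetime
of any job after $j'$ begins. Consequently,
\begin{equation}
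\label{eq:two}
\text{for a given page, two intervals $U_j$ meet only if their jobs are
consecutive in its list.}
\end{equation}
In particular, no time lies in three of them.

\smallskip
\noindent\emph{There are few runs.}
Apply Lemma~\ref{lem:packing} with $y=4$ to the last jobs of all runs, with
$w_j=1/2$ and $e_j=A_j/16$. By the definition of a cut, $e_j\le A_{j'}$, so
\eqref{eq:two} gives the hypothesis. Also $e_j\ge4h_j$, so $H'=0$. Hence the
last jobs of the runs have volume at most $2T'$.

\smallskip
\noindent\emph{Weights at scale $y$.}
Fix $y\in[4,Y]$. Jobs in runs of fewer than four jobs receive no weight. For a
run of $k\ge4$ jobs, number the jobs $1,\ldots,k$, let $x_1<\dots<x_k$ be their
scales, and put $g_i=x_{i+1}-x_i>4$. Assign weights as follows.
\begin{itemize}
\item If $y\le x_k$, job $k$ has weight $1$ and extension $A_k/16$.
\item If $2\le i\le k-2$ and $\max\{g_i,x_i/4\}\le y\le x_i$, job $i$ has
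weight $1/2$ and extension $2^{-y}A_i$.
\end{itemize}
Let $F$ be the set of jobs that receive a weight. In the second case the
extension is at most $2^{-g_i}A_i=A_{i+1}$, so \eqref{eq:two} applies.
A job of weight $1$ has no neighbour in $F$, because neither the first nor the
second-to-last job of a run is in $F$. Thus Lemma~\ref{lem:packing} applies to
$F$.

Suppose that a batch of width $h$ contributes to $H'$ at this $y$. The
responsible job $j$ must have weight $1/2$, with $2^{-y}A_j<4h$. Put
$z=\log(T/(8K^2h))$. Since $h\le A_j$ and $y\le x_j\le4y$, we have
\[
y\le x_j\le z<x_j+y+2\le6y.
\]
So a given batch contributes only when $y\in(z/6,z]$. This range has mass
$\log6<3$ under $d(\log y)$. Integrating Lemma~\ref{lem:packing} gives
\begin{equation}
\label{eq:integrated}
\sum_j\ell_j\int_4^Y w_j(y)\,d(\log y)\le(K-2)T'+12H_E,
\end{equation}
where $w_j(y)=0$ if $j$ receives no weight at $y$.

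\smallskip
\noindent\emph{The weight collected by a run.}
We claim that a run of $k\ge4$ jobs collects integrated weight at least $k-3$.
Its last job collects
\[
\log\frac{x_k}{4}\ge\sum_{i=2}^{k-2}\log\frac{x_i+g_i}{x_i}.
\]
For $2\le i\le k-2$, credit job $i$ with the $i$th term of this sum, which is
positive, in addition to its own weight. If $g_i\le x_i/4$, its own integrated
weight is $\frac12\log4=1$. Otherwise its own integrated weight is
$\max\{0,\frac12\log(x_i/g_i)\}$, so its total is at least
\[
\log\frac{x_i+g_i}{x_i}+\frac12\log\frac{x_i}{g_i}
=\log\frac{x_i+g_i}{\sqrt{x_ig_i}}\ge1
\]
by the inequality of arithmetic and geometric means. This proves the claim.

All jobs of a run have the same size. So the volume of the runs is at most the
left side of \eqref{eq:integrated} plus three times the volume of their last
jobs. This is at most $(K+4)T'+12H_E$. Adding the jobs with $x_j\ge Y$ completes
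the proof.
\end{proof}

\begin{lemma}
\label{lem:load}
$\Lambda\le K+O(\sqrt K)$.
\end{lemma}

\begin{proof}
Sum Lemmas~\ref{lem:nonordinary} and~\ref{lem:ordinary} over the epochs, and add
Lemma~\ref{lem:prune}. The epoch lengths sum to $|J|$, and $\sum_EH_E\le H$.
Therefore
\[
\Lambda|J|\le\bigl(K+4c+O(\log K)\bigr)|J|+81H+4\Lambda|J|/K.
\]
By \eqref{eq:H} and $c=\sqrt K$,
\[
\Bigl(1-\frac{81}{\sqrt K}-\frac4K\Bigr)\Lambda\le K+O(\sqrt K).
\]
The lemma follows because $K$ is sufficiently large.
\end{proof}

\subsection{Unit-sized and Varying Page Sizes}
\label{sec:sizes}

The load bound makes no assumption on page sizes. It remains to check that the
jobs can be transmitted on time in each of the two models.

\begin{lemma}
\label{lem:edf}
At any speed $s\ge\Lambda+2c$, preemptive EDF completes every job within its
span. If all pages have unit size, so does non-preemptive EDF.
\end{lemma}

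\begin{proof}
Suppose that a job with deadline $D$ is unfinished at time $D$. Let $t_0$ be the
earliest time such that, at every moment of $[t_0,D]$, some job with deadline at
most $D$ has been created and is unfinished. The server is busy throughout
$[t_0,D]$. By the choice of $t_0$, every job with deadline at most $D$ that it
processes there was created no earlier than $t_0$. Such jobs, including the
late one, have volume at most $\Lambda(D-t_0)$.

Preemptive EDF processes no other job in $[t_0,D]$. Hence
$s(D-t_0)<\Lambda(D-t_0)$, a contradiction. Non-preemptive EDF may also finish
one transmission begun before $t_0$, so for unit sizes
$s(D-t_0)<1+\Lambda(D-t_0)$. The interval $[t_0,D]$ contains the span of the
late job, so $D-t_0\ge1/(2c)$ by Lemma~\ref{lem:basic}(i). Thus
$s<\Lambda+2c$, again a contradiction.
\end{proof}

With preemption, EDF may start a job for page $p$ while an earlier transmission
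of $p$ is suspended. The new job has higher priority, so EDF completes it first.
Its transmission begins after all requests of the suspended job have arrived,
and so satisfies those requests as well. The server can therefore abandon the
suspended transmission, and idle during the time that EDF would still spend on
it. No request finishes later as a result.

Lemmas~\ref{lem:basic}(ii), \ref{lem:load} and~\ref{lem:edf} now give our main
theorem.

\begin{theorem}
\label{thm:upper}
Let $K=\log_2\log_2(1/\delta)$, with $\delta$ sufficiently small. Then \alg\ is
a $(K+O(\sqrt K))$-speed $(1+\delta)$-competitive algorithm for maximum delay
factor in broadcast scheduling with arbitrary page sizes. For unit-sized pages
the same guarantee holds without preemption.
\end{theorem}

Solving Theorems~\ref{thm:lower} and~\ref{thm:upper} for $\delta$ yields the
following.

\begin{corollary}
Let $\rho(s)$ be the infimum of the competitive ratios achievable at speed $s$,
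for either unit-sized or arbitrary pages, with or without randomization. As
$s\to\infty$,
\[
2^{-2^{\,s+O(\log\log s)}}\ \le\ \rho(s)-1\ \le\ 2^{-2^{\,s-O(\sqrt s)}}.
\]
In particular, no online algorithm of constant speed is $1$-competitive.
\end{corollary}

\begin{remark}
For fixed $\delta$ the algorithm runs in polynomial time. Indeed,
$\beta$-feasibility is a linear program, with one variable for each page and
each interval between consecutive window endpoints. Moreover, any $n$ requests
are $n$-feasible, so only $O(1+\delta^{-1}\log n)$ values of $\beta$ are tested.
\end{remark}

\begin{remark}
Both theorems hold for the maximum weighted response time
$\max_r\omega_r(f_r-a_r)$ with weights $\omega_r>0$. Set $S_r=1/\omega_r$, and
let the exponent in the definition of $\beta(t)$ range over all integers. Then
\eqref{eq:beta} still holds and the proofs are unchanged.
\end{remark}

\section{Concluding Remarks}

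We have shown that ratio $1+\delta$ for the maximum delay factor costs speed
$(1+o(1))\log_2\log_2(1/\delta)$. The second-order term remains open, since our
bounds place it between $-O(\log\log K)$ and $O(\sqrt K)$. The term $\sqrt K$
comes from balancing the volume that is allowed to wait against the
transmissions wasted by forming batches early. A threshold that adapts to the
recent growth of $\beta$ might reduce it. Our constants are large, and the
results concern high speeds. They do not determine the exact competitive ratio
at any fixed speed.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

All pages here have unit size, and \emph{slot} $x$ is the interval $[x,x+1]$.
We construct one fixed sequence whose prefixes have slowly increasing upper
bounds on their optima. An algorithm that is competitive on the prefixes must
transmit each page almost $K$ times.

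\medskip
\noindent{\bf The sequence.}
Let $m$ be the power of two with $K\le m<2K$; we may assume $m\ge64$. Put
\[
\eta=\sqrt\delta,\qquad k=\lfloor K-2-\log\log m\rfloor.
\]
Then $m^{-2^{k+1}}\ge\eta$. For $1\le i\le k+1$ define
\[
D_i=256\,mN\,m^{-2^{i+1}},\qquad \Delta_i=\frac{D_i}{16m},
\]
where $N$ is a power of two so large that every $\Delta_i$ is a multiple of $m$.
In particular $D_{k+1}\ge4$. For $1\le i\le k$ these definitions give
\begin{equation}
\label{eq:params}
D_i\le\frac{N}{16m},\qquad
D_{i+1}=\frac{D_i\Delta_i}{16N}\le\frac{\Delta_i}{16},\qquad
\eta D_i\le D_{i+1}.
\end{equation}

There is one page for each integer $x\in[2N,3N)$ that is not a multiple of $m$.
For each such $x$ and each $1\le i\le k$, the sequence $\sigma$ contains a
request $(x,i)$ for page $x$. Its arrival time is $x-D_i$ and its slack is
\[
S_{x,i}=\left\lfloor\frac Nx\cdot\frac{D_i-D_{i+1}}{1+\eta}\right\rfloor\ge1.
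\]
Let $\sigma_t$ consist of the requests that arrive at or before $t$.

\begin{lemma}
\label{lem:prefix}
For every integer $t\in[N,3N]$, the sequence $\sigma_t$ has a non-preemptive
speed-$1$ schedule with delay factor at most $t/N$ that ends by time $4N$.
\end{lemma}

\begin{proof}
Let $(x,i)\in\sigma_t$, so that $x\le t+D_i$. Let $e$ be the right endpoint of
its $(t/N)$-window. We have $t/N\le3$ and $t/x\le3/2$, and \eqref{eq:params}
gives $(D_i-D_{i+1})/(1+\eta)\ge D_i-2D_{i+1}$. Hence
\begin{equation}
\label{eq:end}
e\ \ge\ x-D_i+\frac tx(D_i-2D_{i+1})-3
\ \ge\ x+1+\frac{D_i(t-x)}{x}-4D_{i+1}.
\end{equation}
Since $t-x\ge-D_i$ and $x\ge2N$, it follows from \eqref{eq:params} that
\begin{equation}
\label{eq:end2}
e\ \ge\ x+1-\frac{D_i^2}{2N}-4D_{i+1}\ \ge\ x+1-\Delta_i.
\end{equation}
We give each request a slot inside its window, according to three cases.

\smallskip
\noindent\emph{Case 1: $x\le t-\Delta_i$.}
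Here $D_i(t-x)/x\ge D_i\Delta_i/(3N)\ge4D_{i+1}$, so $e\ge x+1$ by
\eqref{eq:end}. Use slot $x$. All requests for page $x$ in this case share one
transmission.

\smallskip
\noindent\emph{Case 2: $x>t+2\Delta_i$.}
Use slot $x-\Delta_i$, which lies in the window by \eqref{eq:end2}. For fixed
$i$ these slots are distinct, and their indices lie in $(t+\Delta_i,t+D_i)$.
These ranges are disjoint for different $i$, because $D_{i+1}\le\Delta_i$. They
also avoid the slots of Case~1, whose indices are less than $t$.

\smallskip
\noindent\emph{Case 3: $t-\Delta_i<x\le t+2\Delta_i$.}
For fixed $i$ there are at most $3\Delta_i$ such requests. By \eqref{eq:end2},
each of their windows contains $[t-D_i/2,\,t-D_i/4]$. This interval contains
$D_i/(4m)=4\Delta_i$ slots whose indices are multiples of $m$. Give each request
one of them. The intervals for different $i$ are disjoint, and Cases~1 and~2
use no index that is a multiple of $m$.

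\smallskip
No slot is assigned to two different pages, and all slots end by
$t+D_1\le4N$.
\end{proof}

A fast randomized algorithm could try to compensate for a large delay factor in
some outcomes by beating the optimum in others. The next lemma prevents this.

\begin{lemma}
\label{lem:floor}
For every speed $s$ and every $\alpha\in[1,3]$ there is a sequence $\tau$ of
requests for new pages, all arriving after time $4N$, with the following
properties. It has a non-preemptive speed-$1$ schedule with delay factor at most
$\alpha$ that starts after time $4N$. Every speed-$s$ schedule for it has delay
factor at least $(1-\delta)\alpha$.
\end{lemma}

\begin{proof}
Let $R=\lceil8/\delta\rceil$, $C=\lfloor2s\rfloor+1$ and $n=R^C$. Take a new
page for each integer $x\in[4N+2n,4N+3n)$. For $1\le i\le C$, request page $x$
at time $x-R^i$ with slack $\lceil(R^i+1)/\alpha\rceil$. Transmitting each page
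$x$ in slot $x$ gives delay factor at most $\alpha$.

In a schedule with delay factor less than $(1-\delta)\alpha$, this request is
finished by
\[
x-R^i+(1-\delta)(R^i+4)\le x-8R^{i-1}+4\le x-R^{i-1}.
\]
The $C$ requests for a page then need $C$ different transmissions. So $Cn>2sn$
transmissions take place within $[4N+n,4N+3n]$, which is impossible at
speed~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an $s$-speed $(1+\delta)$-competitive algorithm, possibly randomized.
Say that request $(x,i)$ is \emph{on time} if it is finished by $x-D_{i+1}$.
We claim that on input $\sigma$ each request is on time with probability at
least $1-2\eta$.

Fix $(x,i)$, and put $t=x-D_{i+1}$ and $\alpha=t/N\in[1,3]$. Run the algorithm
on $\sigma_t$ followed by the sequence $\tau$ of Lemma~\ref{lem:floor}, and let
$Z$ be its delay factor. By Lemmas~\ref{lem:prefix} and~\ref{lem:floor}, the
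optimum for this input is at most $\alpha$. Hence
$\mathbb{E}[Z]\le(1+\delta)\alpha$. Also, $Z\ge(1-\delta)\alpha$ in every
outcome. Markov's inequality applied to $Z-(1-\delta)\alpha$ gives
\[
\Pr[Z>(1+\eta)\alpha]\le2\delta/\eta=2\eta.
\]
If $Z\le(1+\eta)\alpha$, then, since $\alpha\le x/N$, request $(x,i)$ is
finished by
\[
x-D_i+(1+\eta)\frac xN S_{x,i}\le x-D_{i+1}=t.
\]
This input agrees with $\sigma$ up to time $t$, so the probability that $(x,i)$
is on time is the same for both inputs. The claim follows.

If $(x,i)$ is on time, then a complete transmission of page $x$ lies within
$[x-D_i,x-D_{i+1}]$. Different on-time requests therefore use different
transmissions. All of them lie within $[2N-D_1,3N]$, an interval of length at
most $(1+1/m)N$. There are $k(1-1/m)N$ requests in $\sigma$. Taking
expectations,
\[
s\,(1+1/m)N\ \ge\ (1-2\eta)\,k\,(1-1/m)N.
\]
Since $k\le K\le m$ and $k\eta\le1$, we conclude that
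$s\ge k-O(1)=K-O(\log\log K)$.
\end{proof}

\end{document}
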